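\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\QA}{\mathbf{Q}_{\mathbf{A}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}

\title[The cup product for $\GL_3\times\GL_2$]{An elementary evaluation of the cohomological cup product for $\GL_3\times\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67, Secondary 11F75, 11F70}

\begin{document}

\begin{abstract}
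Hara and Namikawa expressed the cup product of rational cuspidal cohomology classes on $\GL_3$ and $\GL_2$ as an explicit multiple of a critical value of the complete Rankin--Selberg $L$-function. We give a short proof of their formula. Its algebraic part reduces to a $3\times3$ determinant and the binomial theorem. The archimedean zeta integral, which they quote from Hirano, Ishii and Miyazaki, reduces to Euler's beta integral. We also correct the labelling of the two periods of $\GL_2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Critical values of Rankin--Selberg $L$-functions for $\GL_{n+1}\times\GL_n$ can be realized as cup products of cuspidal cohomology classes. This is the modular symbol method of Kazhdan, Mazur and Schmidt \cite{kms}. Mahnkopf \cite{mah} and Raghuram \cite{rag} used it to prove rationality theorems, in which an archimedean constant is left undetermined. Sun \cite{sun} showed that the constant is nonzero, and its dependence on the critical point is studied in \cite{jan,jls}. For $\GL_3\times\GL_2$ over $\Q$, its exact value was found by Hara and Namikawa \cite{hn}, while Chen \cite{che} determined its rationality at about the same time. Exact values at complex places are now known for all $n$ \cite{hmn,jt}. The purpose of this article is to give a short proof of the theorem of Hara and Namikawa.

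We first describe the setting. For $n=2,3$, let $\pi^{(n)}$ be a cohomological cuspidal automorphic representation of $\GL_n(\QA)$, with $\pi^{(2)}$ unramified at all primes. Write $D_l$ for the discrete series representation of $\GL_2(\R)$ of weight $l+1$ on which positive scalars act trivially. We normalize the central characters so that
\[
\pi^{(2)}_\infty\cong D_{l_2}\otimes\lvert\det\rvert^{\frac{1-l_2}{2}},\qquad
\pi^{(3)}_\infty\cong \mathrm{Ind}_{\mathrm{P}_{2,1}(\R)}^{\GL_3(\R)}(D_{l_3}\boxtimes\mathrm{sgn}^\delta)\otimes\lvert\det\rvert^{1-\frac{l_3}{2}}.
\]
Here $l_3$ is even, $\delta\in\{0,1\}$, and we assume $1\le l_2<l_3$. Put $L(s,\M)=L(s-\frac32,\pi^{(3)}\times\pi^{(2)})$; the letter $\M$ is only notation, and no motive is needed. This is the complete $L$-function, whose factor at infinity is
\[
L_\infty(s,\M)=\Gamma_\C(s)\,\Gamma_\C(s-l_2)\,\Gamma_\C(s-\tfrac{l_3}{2}).
\]
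We fix a critical point, that is, an integer $m$ with $\max\{l_2,\frac{l_3}{2}\}<m\le\min\{l_3,\frac{l_3}{2}+l_2\}$.

Normalized cusp forms in $\pi^{(3)}$ and $\pi^{(2)}$ give cohomology classes through the Eichler--Shimura maps. Dividing these by the Whittaker periods $\Omega_{\pi^{(3)}}$ and $\Omega^\pm_{\pi^{(2)}}$ of Raghuram and Shahidi \cite{rs}, one obtains rational classes $\eta_{\pi^{(3)}}$ and $\eta^\pm_{\pi^{(2)}}$. Let $I^\pm(m,\pi^{(3)},\pi^{(2)})$ be their cup product, formed with the branching map attached to $m$. All the definitions are recalled below.

\begin{thm}[$=$ Theorem \ref{thm:main}; {\cite[Theorem 1.1]{hn}}]\label{thm:intro}
If $(-1)^{m+\delta+\frac{l_3}{2}}=\pm1$, then
\[
I^\pm(m,\pi^{(3)},\pi^{(2)})=(-1)^\delta\sqrt{-1}^{\,\frac{l_3}{2}-m+1}
\binom{\frac{l_3}{2}-1}{m-\frac{l_3}{2}-1}\binom{\frac{l_3}{2}-1}{\frac{l_3}{2}+l_2-m}
\frac{L(m,\M)}{\Omega_{\pi^{(3)}}\Omega^\pm_{\pi^{(2)}}},
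\]
and $I^\mp(m,\pi^{(3)},\pi^{(2)})=0$.
\end{thm}

One correction is built into this statement: the class that we call $\eta^\pm_{\pi^{(2)}}$ is called $\eta^\mp_{\pi^{(2)}}$ in \cite[Section 7.1]{hn}. We evaluate the cup product for both classes, and the result shows that the exchange of labels is necessary; see Remark \ref{rem:sign}. All our references to \cite{hn} are to the arXiv version of December 2020.

The proof in \cite{hn} has three computational ingredients, and we replace each of them.
\begin{enumerate}
\item The differential forms in the Eichler--Shimura map for $\GL_3$ are obtained there from a $10\times10$ change of basis and are rewritten in Iwasawa coordinates, with the help of a computer. We describe them all by one $3\times3$ determinant, which we evaluate only at the identity (Lemma \ref{lem:form}).
\item The coefficients of these forms make up a matrix of polynomials, whose entries are expanded there into sums of trinomial coefficients. We observe that pairing with the class on $\GL_2$ is evaluation at a point. If one evaluates before expanding, only the binomial theorem is needed (Lemma \ref{lem:coef}).
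\item The value of the archimedean zeta integral is quoted there from the memoir of Hirano, Ishii and Miyazaki \cite{him}. That memoir, like \cite{che}, works with Mellin--Barnes integrals and Barnes' lemmas. We write the Whittaker function on $\GL_3(\R)$ as an integral of exponentials along an arc on the cone $z_1^2+z_2^2+z_3^2=0$ (Lemma \ref{lem:arc}). The zeta integral then becomes two gamma integrals and a beta integral (Proposition \ref{prop:arch}).
\end{enumerate}

The overall strategy and the generating polynomial $\Theta$ of Section \ref{sec:orth} are those of \cite{hn}. Proposition \ref{prop:arch} is a special case of the results of \cite{him}, and our contribution to it is only the proof. Lemma \ref{lem:arc} is an analogue of the formula of Vinogradov and Takhtadzhyan for spherical Whittaker functions (see \cite{sta}), and Buttcane \cite{but} has used Euler's integral in a similar way for generalized principal series of $\GL_3(\R)$. From the literature we take only standard facts on cuspidal cohomology, Whittaker models and essential vectors, which are stated where they are used.

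The article is arranged as follows. Section \ref{sec:not} fixes notation, and Section \ref{sec:fin} contains the two algebraic lemmas. Section \ref{sec:ES} turns the cup product into a global zeta integral, which is evaluated in Section \ref{sec:eval}. The period $\Omega_{\pi^{(3)}}$ is defined by means of an explicit Whittaker function due to Miyazaki \cite{miy} and Hirano, Ishii and Miyazaki \cite{him}. Although its existence is presupposed by the statement of the theorem, we prove it in Appendix \ref{sec:app}, so that no archimedean computation on $\GL_3$ is quoted.

\section{Notation}\label{sec:not}

We write $\ii=\sqrt{-1}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Let $\QA$ be the ad\`ele ring of $\Q$, and $\psi$ the character of $\Q\backslash\QA$ with $\psi_\infty(x)=e^{2\pi\ii x}$. Put
\[
k=l_2+1,\qquad \lambda=l_3+1,\qquad w=\tfrac{l_3}{2}-1,\qquad a=m-\tfrac{l_3}{2}-1,\qquad b=\tfrac{l_3}{2}+l_2-m.
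\]
Then $\lambda=2w+3$ and $a+b=k-2$, and the criticality of $m$ means that $0\le a,b\le w$.

Let $\iota(g)=\diag(g,1)$ be the embedding of $\GL_2$ into $\GL_3$, let $\mathrm{N}_2\subset\GL_2$ be the upper unipotent subgroup, and put $\epsilon=\diag(-1,1)\in\GL_2(\R)$. A function $F$ has \emph{weight} $j$ if $F(gu)=e^{\ii j\theta}F(g)$ for $u=\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$. We orient $\GL_2(\R)/\SO_2(\R)$ by the left invariant form which is given on the identity component by
\begin{equation}\label{eq:vol}
\vol=\frac{\dd t\wedge\dd x\wedge\dd y}{ty^2}\qquad\text{at}\quad t\begin{pmatrix}y&x\\0&1\end{pmatrix}\quad(t,y>0).
\end{equation}
Let $\dd g$ be the Haar measure on $\GL_2(\QA)$ obtained from $\lvert\vol\rvert$ by giving $\SO_2(\R)$ and every $\GL_2(\Z_p)$ volume $1$. On $\mathrm{N}_2(\QA)$ we use the Lebesgue measure at infinity and give every $\mathrm{N}_2(\Z_p)$ volume $1$.

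\section{Finite dimensional representations}\label{sec:fin}

\subsection{The branching map for $(\GL_3,\GL_2)$}

Let $L^{(2)}_j$ be the space of homogeneous polynomials of degree $k-2$ in $X,Y$, on which $g\in\GL_2$ acts by $P\mapsto(\det g)^jP((X,Y)g)$. Let $L^{(3)}$ be the space of polynomials that are homogeneous of degree $w$ both in $X,Y,Z$ and in $A,B,C$, and are killed by $\partial_X\partial_A+\partial_Y\partial_B+\partial_Z\partial_C$. An element $g\in\GL_3$ acts on it by
\[
P\longmapsto(\det g)^wP\bigl((X,Y,Z)g;(A,B,C)\,{}^{\rm t}g^{-1}\bigr).
\]
Define a linear map $\nabla_m\colon L^{(3)}\to L^{(2)}_{w-b}$ and a bilinear pairing $[\cdot,\cdot]\colon L^{(2)}_{w-b}\times L^{(2)}_0\to\det^{m-2}$ by
\begin{gather}
\nabla_mP=\text{the coefficient of $Z^{w-a}C^{w-b}$ in }P(X,Y,Z;-Y,X,C),\label{eq:nabla}\\
[P,(\alpha X+\beta Y)^{k-2}]=P(-\beta,\alpha).\label{eq:pair}
\end{gather}
Both are $\GL_2$-equivariant, because $gJ\,{}^{\rm t}g=(\det g)J$ for $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On monomials, \eqref{eq:pair} says that $[X^jY^{k-2-j},X^{k-2-j}Y^j]=(-1)^j\binom{k-2}{j}^{-1}$ and that all other pairs give $0$. Thus these are the map $\nabla^{\boldsymbol n_m}$ and the pairing $[\cdot,\cdot]_{\boldsymbol n_m}$ of \cite{hn}.

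\subsection{Representations of $\mathrm{O}_3$}\label{sec:orth}

Let $z=(z_1,z_2,z_3)$, and let $V_d$ be the part of degree $d$ of $\C[z_1,z_2,z_3]/(z_1^2+z_2^2+z_3^2)$. With the action $P(z)\mapsto P(zu)$, it is the irreducible representation of $\SO_3(\R)$ of dimension $2d+1$. The minimal $\mathrm{O}_3(\R)$-type of $\pi^{(3)}_\infty$ is $V_\lambda$ with the action $P(z)\mapsto(\det u)^\delta P(zu)$. Put
\[
z_\pm=\pm z_1+\ii z_2,\qquad P_\pm=z_\pm^kz_3^{\lambda-k}\in V_\lambda,
\]
so that $\iota(\epsilon)$ sends $P_\pm$ to $(-1)^\delta P_\mp$. Consider the $\SO_3(\R)$-invariant polynomial
\[
\Theta=(Xz_1+Yz_2+Zz_3)^w(Az_1+Bz_2+Cz_3)^w.
\]
The operator defining $L^{(3)}$ sends $\Theta$ to a multiple of $z_1^2+z_2^2+z_3^2$, and hence $\Theta\in L^{(3)}\otimes V_{2w}$.

\begin{lem}\label{lem:coef}
We have
\[
[\nabla_m\Theta,(\mp X+\ii Y)^{k-2}]=c_\pm\,z_\mp^{k-2}z_3^{\lambda-k-1},\qquad\text{where}\quad c_\pm=(\pm\ii)^a(-1)^b\binom wa\binom wb.
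\]
\end{lem}

\begin{proof}
By \eqref{eq:nabla} and \eqref{eq:pair}, we have to substitute $(X,Y)=(-\ii,\mp1)$ and $(A,B)=(\pm1,-\ii)$ into $\Theta$, and then take the coefficient of $Z^{w-a}C^{w-b}$. The substitution gives $(\pm\ii z_\mp+Zz_3)^w(-z_\mp+Cz_3)^w$, and the binomial theorem finishes the proof.
\end{proof}

\subsection{Differential forms}

We identify $\mathfrak{gl}_n/\mathfrak{so}_n$ with the space of symmetric matrices. For symmetric $3\times3$ matrices $S$ and $T$, put
\[
\omega(S,T)=-2\ii\det\begin{pmatrix}z\\zS\\zT\end{pmatrix}\in V_3.
\]
Up to a constant, this is the classical Jacobian of three quadratic forms. It is alternating and $\SO_3(\R)$-equivariant, and it vanishes when $S$ is scalar. On $\mathfrak{gl}_2/\mathfrak{so}_2$ we have the $1$-forms $\xi_\pm=\pm\dd x+\ii\,\dd y$, taken at the identity in the coordinates \eqref{eq:vol}.

\begin{lem}\label{lem:form}
On $\mathfrak{gl}_2/\mathfrak{so}_2$ we have $\iota^*\omega\wedge\xi_\pm=z_\mp^2z_3\,\vol$.
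\end{lem}

\begin{proof}
Put $S_\pm=\left(\begin{smallmatrix}1&\pm\ii\\\pm\ii&-1\end{smallmatrix}\right)$. Then
\begin{equation}\label{eq:omega}
\iota^*\omega(1_2,S_\pm)=-2\ii\,(z_1\pm\ii z_2)\det\begin{pmatrix}z_1&z_2&z_3\\z_1&z_2&0\\1&\pm\ii&0\end{pmatrix}=\pm2z_\pm^2z_3.
\end{equation}
Modulo $\mathfrak{so}_2$ we have $S_\pm\equiv\left(\begin{smallmatrix}1&\pm2\ii\\0&-1\end{smallmatrix}\right)$. So $(\dd t,\dd x,\dd y)$ takes the value $(-1,\pm2\ii,2)$ on $S_\pm$, and the value $(1,0,0)$ on $1_2$. On the basis $(1_2,S_\mp,S_\pm)$, the form $\xi_\pm$ therefore takes the values $0,0,4\ii$, and $\vol$ takes the value $\mp8\ii$. Hence both sides of the asserted identity take the value $\mp8\ii z_\mp^2z_3$.
\end{proof}

\section{Eichler--Shimura classes and their cup product}\label{sec:ES}

\subsection{Eichler--Shimura maps}\label{sec:ESmap}

Let $\mathcal K_2=\GL_2(\widehat\Z)$, and let $\mathcal K_3\subset\GL_3(\widehat\Z)$ consist of the matrices whose last row is $(0,0,1)$ modulo the conductor of $\pi^{(3)}$. The representations $L^{(3)}$ and $L^{(2)}_0$ define local systems on the spaces
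\[
Y^{(n)}=\GL_n(\Q)\backslash\GL_n(\QA)/\R^\times_{>0}\SO_n(\R)\mathcal K_n\qquad(n=3,2).
\]
Let $f\colon P\mapsto f_P$ be an $\mathrm{O}_3(\R)$-equivariant linear map from $V_\lambda$ to the $\mathcal K_3$-fixed cusp forms in $\pi^{(3)}$. Let $h^\pm\in\pi^{(2)}$ be $\mathcal K_2$-fixed cusp forms of weight $\pm k$ with $h^+(g\epsilon)=h^-(g)$. Extending $f$ linearly over the polynomials in $X,Y,Z,A,B,C$, we define
\[
\delta^{(3)}(f)(S,T)=f_{\Theta\,\omega(S,T)},\qquad \delta^{(2)}(h^\pm)=h^\pm\,(\mp X+\ii Y)^{k-2}\,\xi_\pm.
\]
These are $(\mathfrak{gl}_n,\R^\times_{>0}\SO_n(\R))$-cochains. They are closed, since all cochains are closed for an essentially unitary representation whose infinitesimal character is dual to that of the coefficients \cite[II, Proposition 3.1]{bw}. A cochain is regarded as a differential form on $Y^{(n)}$ in the usual way: at $g$, one moves tangent vectors to the identity by left translation and applies $g_\infty$ to the coefficients.

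\begin{rem}\label{rem:dict}
These are the maps of \cite[Section 5.3]{hn}. Identify $\mathfrak{gl}_3/(\mathfrak{so}_3+\C1_3)$ with $V_2$ by $S\mapsto zS\,{}^{\rm t}z$. The matrix $\mathcal P$ of \cite{hn} represents multiplication by $\Theta$. The forms $\boldsymbol\omega_j$ of \cite[(5.5), (A.1)]{hn} are the coordinates of an equivariant map $\bigwedge^2V_2\to V_3$ that sends $z_+^2\wedge z_3^2$ to $2z_+^2z_3$. As $\bigwedge^2V_2\cong V_3\oplus V_1$, there is only one such map, and by \eqref{eq:omega} it is $\omega$.

Two misprints should be kept in mind in this comparison. The vectors $X_0,X_{\pm1}$ in \cite[(5.4)]{hn} must be rescaled to correspond to $z_3^2,z_\pm z_3$, as \cite[Lemma 5.2]{hn} requires. Also, the sign of $\dd H=\dd y$ in the definition of $\delta^{(2)}$ must be that of the forms $\boldsymbol\xi_\pm$ used in \cite[Section 6.3]{hn}, as $\SO_2(\R)$-invariance requires.
\end{rem}

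\subsection{The cup product as a global zeta integral}

Consider the oriented $3$-dimensional orbifold
\[
\mathcal Y=\GL_2(\Q)\backslash\GL_2(\QA)/\SO_2(\R)\mathcal K_2,
\]
which is connected because $\det\mathcal K_2=\widehat\Z^\times$. It projects onto $Y^{(2)}$, and $\iota$ maps it properly to $Y^{(3)}$. Integrals over $\mathcal Y$ are taken in the orbifold sense, so that
\[
\int_{\mathcal Y}F\,\vol=\int_{\GL_2(\Q)\backslash\GL_2(\QA)}F(g)\,\dd g;
\]
our $\dd g$ is the measure $2\,\dd g$ of \cite[Proposition 6.3]{hn}. The local system $\det^{m-2}$ on $\mathcal Y$ is trivialized by the map $\mathrm{Tw}$ that multiplies by $\lvert\det g\rvert_{\mathbf A}^{m-2}/(\det g_\infty)^{m-2}$. Cuspidal forms decrease rapidly, and rapidly decreasing forms compute cohomology with compact supports \cite[Theorem 5.2]{bor}. The cup product of cuspidal classes $\eta_3\in H^2(Y^{(3)},L^{(3)})$ and $\eta_2\in H^1(Y^{(2)},L^{(2)}_0)$ is therefore given, on their cuspidal representatives, by
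\[
\langle\eta_3,\eta_2\rangle_m=\int_{\mathcal Y}\mathrm{Tw}\,[\nabla_m\iota^*\eta_3\wedge\eta_2].
\]
We compare it with the zeta integral
\[
\mathcal Z(s)=\int_{\GL_2(\Q)\backslash\GL_2(\QA)}f_{P_+}(\iota(g))\,h^-(g)\,\lvert\det g\rvert_{\mathbf A}^{s-2}\,\dd g,
\]
which converges for all $s$ and is entire, again by rapid decrease \cite[Lecture 5]{cog}.

\begin{prop}\label{prop:cup}
We have
\[
\langle\delta^{(3)}(f),\delta^{(2)}(h^+)\rangle_m=(-1)^\delta c_+\mathcal Z(m),\qquad
\langle\delta^{(3)}(f),\delta^{(2)}(h^-)\rangle_m=c_-\mathcal Z(m).
\]
\end{prop}

\begin{proof}
By equivariance, the action of $g_\infty$ on the coefficients contributes $(\det g_\infty)^{m-2}$, which $\mathrm{Tw}$ turns into $\lvert\det g\rvert_{\mathbf A}^{m-2}$. The product of the identities in Lemmas \ref{lem:coef} and \ref{lem:form} then gives
\[
\mathrm{Tw}\,[\nabla_m\iota^*\delta^{(3)}(f)\wedge\delta^{(2)}(h^\pm)]=c_\pm\,f_{P_\mp}(\iota(g))\,h^\pm(g)\,\lvert\det g\rvert_{\mathbf A}^{m-2}\,\vol.
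\]
Integration gives the second formula. For the first, substitute $g\epsilon$ for $g$. This preserves $\dd g$, and we have $f_{P_-}(\iota(g\epsilon))\,h^+(g\epsilon)=(-1)^\delta f_{P_+}(\iota(g))\,h^-(g)$.
\end{proof}

\section{Evaluation of the cup product}\label{sec:eval}

\subsection{Periods}\label{sec:per}

As in \cite[Section 7.1]{hn}, we normalize $f$ and $h^\pm$ by prescribing the local components of their Whittaker functions, taken with respect to $\psi$ and $\psi^{-1}$ respectively.

At a prime $p$, let $W^{(2)}_p$ be the spherical Whittaker function of $\pi^{(2)}_p$ with $W^{(2)}_p(1_2)=1$, and let $W^{(3)}_p$ be the essential vector of $\pi^{(3)}_p$. By \cite{jpss,jac12}, the latter is fixed by the $p$-component of $\mathcal K_3$ and satisfies
\begin{equation}\label{eq:finite}
\int_{\mathrm{N}_2(\Q_p)\backslash\GL_2(\Q_p)}W^{(3)}_p(\iota(g))\,W^{(2)}_p(g)\,\lvert\det g\rvert_p^{s-2}\,\dd g=L_p(s,\M)\qquad(\mathrm{Re}\,s\gg0).
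\end{equation}

At infinity, $h^-$ has the classical Whittaker function $W^-$ of weight $-k$. It vanishes where $\det g<0$, and
\begin{equation}\label{eq:W2}
W^-(\diag(ty,t))=2\,t^{1-l_2}\,y\,e^{-2\pi y}\qquad(t,y>0).
\end{equation}
This is the inverse Mellin transform displayed in \cite[Section 7.1]{hn}. For $f$ we take the $\mathrm{O}_3(\R)$-equivariant map $P\mapsto W_P$ from $V_\lambda$ to the Whittaker model of $\pi^{(3)}_\infty$ such that, for $P=z_1^{j_1}z_2^{j_2}z_3^{j_3}$,
\begin{multline}\label{eq:MB}
W_P(\diag(ty,t,1))=(-1)^{j_1}\ii^{j_2}\,\frac{ty\,(t^2y)^{-w}}{(4\pi\ii)^2}\iint\Gamma_\C(s_1+w+1)\,\Gamma_\C(s_2+w+1)\\
\times\frac{\Gamma_\R(s_1+j_1)\,\Gamma_\R(s_2+j_3)}{\Gamma_\R(s_1+s_2+j_1+j_3)}\,y^{-s_1}t^{-s_2}\,\dd s_1\,\dd s_2,
\end{multline}
the paths being vertical lines in the right half plane.\footnote{The variables of \cite[Section 7.1]{hn} are $t_1=s_1+w$ and $t_2=s_2-w$. The factor $\Gamma_\R(t_2+\nu_3+a_1)$ printed there should read $\Gamma_\R(t_1+\nu_3+a_1)$.} Such a map exists by \cite{miy,him}, or by Appendix \ref{sec:app}.

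For these $f$ and $h^\pm$, each of the classes $\delta^{(3)}(f)$ and $\delta^{(2)}(h^+)\mp\delta^{(2)}(h^-)$ spans a line which is defined over the field of rationality of the corresponding representation \cite{clo,rs}. Choose rational generators $\eta_{\pi^{(3)}}$ and $\eta^\pm_{\pi^{(2)}}$ of these lines. The periods are defined by
\begin{equation}\label{eq:per}
\delta^{(3)}(f)=\Omega_{\pi^{(3)}}\eta_{\pi^{(3)}},\qquad \delta^{(2)}(h^+)\mp\delta^{(2)}(h^-)=\Omega^\pm_{\pi^{(2)}}\eta^\pm_{\pi^{(2)}},
\end{equation}
and we put $I^\pm(m,\pi^{(3)},\pi^{(2)})=\langle\eta_{\pi^{(3)}},\eta^\pm_{\pi^{(2)}}\rangle_m$.

\subsection{The archimedean zeta integral}

\begin{lem}\label{lem:arc}
Formula \eqref{eq:MB} is equivalent to
\begin{equation}\label{eq:arc}
W_P(\diag(ty,t,1))=2\,y^2t^{2-w}\int_0^{\pi/2}\frac{P(-\cos\theta,\ii,\sin\theta)}{(\cos\theta\sin\theta)^{w+2}}\exp\Bigl(-\frac{2\pi y}{\cos\theta}-\frac{2\pi t}{\sin\theta}\Bigr)\dd\theta\qquad(P\in V_\lambda).
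\end{equation}
\end{lem}

\begin{proof}
The quotient of $\Gamma_\R$-factors in \eqref{eq:MB} is the beta integral
\[
2\int_0^{\pi/2}(\cos\theta)^{s_1+j_1-1}(\sin\theta)^{s_2+j_3-1}\,\dd\theta.
\]
Since $\Gamma_\C$ decays exponentially on vertical lines, we may integrate over $s_1$ and $s_2$ first. Now apply $\frac1{4\pi\ii}\int\Gamma_\C(s+w+1)\,r^{-s}\,\dd s=r^{w+1}e^{-2\pi r}$ with $r=y/\cos\theta$ and with $r=t/\sin\theta$.
\end{proof}

\begin{prop}\label{prop:arch}
For $\mathrm{Re}\,s>\max\{l_2,\frac{l_3}{2}\}$, we have
\[
\int_{\mathrm{N}_2(\R)\backslash\GL_2(\R)}W_{P_+}(\iota(g))\,W^-(g)\,\lvert\det g\rvert^{s-2}\,\dd g=\frac{(-1)^k}{2}L_\infty(s,\M).
\]
\end{prop}

\begin{proof}
Put $\alpha=s-l_2$ and $\beta=s-\frac{l_3}{2}$, and abbreviate $\cos\theta$ to $c$. The integrand is right $\SO_2(\R)$-invariant and vanishes where $\det g<0$. So we integrate over $g=\diag(ty,t)$ against $\dd t\,\dd y/ty^2$. Since $P_+(-c,\ii,\sin\theta)=(-1)^k(1+c)^k(\sin\theta)^{\lambda-k}$, formulas \eqref{eq:W2} and \eqref{eq:arc} show that the integral is $(-1)^k$ times
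\[
\int_0^{\pi/2}\frac{(1+c)^k(\sin\theta)^{\lambda-k}}{(c\sin\theta)^{w+2}}
\left(2\int_0^\infty y^se^{-2\pi y(1+c)/c}\,\frac{\dd y}{y}\right)
\left(2\int_0^\infty t^{\alpha+\beta}e^{-2\pi t/\sin\theta}\,\frac{\dd t}{t}\right)\dd\theta.
\]
The integrand here is positive for real $s$, which justifies the change in the order of integration. The inner integrals equal $\Gamma_\C(s)\,c^s(1+c)^{-s}$ and $\Gamma_\C(\alpha+\beta)(\sin\theta)^{\alpha+\beta}$. Using $\sin^2\theta=(1-c)(1+c)$, we obtain
\begin{align*}
&\Gamma_\C(s)\,\Gamma_\C(\alpha+\beta)\int_0^{\pi/2}(1+c)^{1-\alpha}c^{\beta-1}(\sin\theta)^{2\alpha-1}\,\dd\theta\\
&\qquad=\Gamma_\C(s)\,\Gamma_\C(\alpha+\beta)\int_0^1(1-c)^{\alpha-1}c^{\beta-1}\,\dd c=\frac12\,\Gamma_\C(s)\,\Gamma_\C(\alpha)\,\Gamma_\C(\beta).\qedhere
\end{align*}
\end{proof}

\subsection{Main result}

In the notation of Section \ref{sec:not}, the two assertions of Theorem \ref{thm:intro} combine into one formula.

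\begin{thm}\label{thm:main}
For either sign, we have
\[
I^\pm(m,\pi^{(3)},\pi^{(2)})=\frac{1\pm(-1)^{m+\delta+\frac{l_3}{2}}}{2}\,(-1)^\delta\,\ii^{-a}\binom wa\binom wb\frac{L(m,\M)}{\Omega_{\pi^{(3)}}\Omega^\pm_{\pi^{(2)}}}.
\]
\end{thm}

\begin{proof}
A cusp form on $\GL_3(\QA)$ with Whittaker function $W$ equals $\sum_\gamma W(\iota(\gamma)g)$, where $\gamma$ runs over $\mathrm{N}_2(\Q)\backslash\GL_2(\Q)$. For $\mathrm{Re}\,s\gg0$, inserting this expansion unfolds $\mathcal Z(s)$ into the product of the local integrals in \eqref{eq:finite} and Proposition \ref{prop:arch}; see \cite[Lectures 4 and 5]{cog}. By analytic continuation, $\mathcal Z(m)=\frac12(-1)^kL(m,\M)$. Since $c_-=(-1)^ac_+$, Proposition \ref{prop:cup} and \eqref{eq:per} give
\[
\Omega_{\pi^{(3)}}\Omega^\pm_{\pi^{(2)}}I^\pm(m,\pi^{(3)},\pi^{(2)})=\bigl((-1)^\delta c_+\mp c_-\bigr)\mathcal Z(m)=\frac{1\mp(-1)^{a+\delta}}{2}\,(-1)^{\delta+k}c_+\,L(m,\M).
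\]
Finally, $(-1)^{a+\delta}=-(-1)^{m+\delta+\frac{l_3}{2}}$, and $(-1)^kc_+=\ii^{-a}\binom wa\binom wb$ because $k\equiv a+b\pmod2$.
\end{proof}

\begin{rem}\label{rem:sign}
In \cite[Section 7.1]{hn} the label $\pm$ is given to $\delta^{(2)}(h^+)\pm\delta^{(2)}(h^-)$, the class on which $\epsilon$ acts by $\pm1$. For those labels, Theorem \ref{thm:main} shows that the condition in Theorem \ref{thm:intro} has to read $(-1)^{m+\delta+\frac{l_3}{2}}=\mp1$; the constant is unchanged. The discrepancy comes from the proof of \cite[Proposition 6.3]{hn}, where $\dd(g\epsilon)$ is replaced by $-\dd g$. Right translation by $\epsilon$ does change the sign of $\vol$, but it also reverses the orientation of $\mathcal Y$, and so it preserves the measure. The correction agrees with the later article \cite[Theorem 1.1]{hn2}, which matches the Whittaker period for the eigenvalue $\pm1$ with Deligne's period $c^\mp$.
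\end{rem}

\appendix

\section{Construction of the Whittaker function for $\GL_3$}\label{sec:app}

We construct the map $P\mapsto W_P$ of Section \ref{sec:per} directly in the form \eqref{eq:arc}. The tool is Jacquet's method of Godement sections \cite{jac09}, which Ishii and Miyazaki \cite{im} applied to minimal $K$-types of principal series.

\begin{prop}
There is an $\mathrm{O}_3(\R)$-equivariant map $P\mapsto W_P$ from $V_\lambda$ to the $\psi_\infty$-Whittaker model of $\pi^{(3)}_\infty$ which satisfies \eqref{eq:arc}.
\end{prop}

\begin{proof}
For $\mu\in\C$, put $\chi=\mathrm{sgn}^\delta\lvert\cdot\rvert^\mu$ and $\Pi_\mu=\mathrm{Ind}_{\mathrm{P}_{1,2}(\R)}^{\GL_3(\R)}(\chi\boxtimes D_{l_3})$. An irreducible induced representation does not depend on the order of the inducing data, so $\pi^{(3)}_\infty\cong\Pi_0\otimes\lvert\det\rvert^{-w}$. Realize $D_{l_3}$ in its $\psi_\infty$-Whittaker model. Its vector $W'$ of weight $\lambda$ vanishes where the determinant is negative, and takes the value $y^{\lambda/2}e^{2\pi\ii(x+\ii y)}$ at the point in \eqref{eq:vol}.

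For a homogeneous polynomial $P$ of degree $\lambda$ and a real $2\times3$ matrix $M$, put $\Phi_P(M)=P((-1,\ii)M)\exp(-\pi\operatorname{tr}M\,{}^{\rm t}M)$, and define
\[
F_P(g)=\chi(\det g)\lvert\det g\rvert\int_{\GL_2(\R)}\Phi_P((0,h)g)\,\chi(\det h)\lvert\det h\rvert^{3/2}\,D_{l_3}(h^{-1})W'\,\dd h.
\]
Since $W'$ is bounded and $D_{l_3}$ is unitary, the integral converges both pointwise and in $D_{l_3}$ for $\mathrm{Re}\,\mu>-\frac12$, and is holomorphic there. A change of the variable $h$ shows that $F_P\in\Pi_\mu$, and the map $P\mapsto F_P$ is $\mathrm{O}_3(\R)$-equivariant. By Frobenius reciprocity, $\Pi_\mu$ contains no $V_d$ with $d<\lambda$. Hence $F_P$ depends only on the class of $P$ in $V_\lambda$, and we may assume that $P$ is a monomial of degree $j\le1$ in $z_2$.

For $\mathrm{Re}\,\mu\gg0$, the Jacquet integral
\[
\mathcal W_P(g)=\int_{\R^2}F_P\left(\begin{pmatrix}0&1\\1_2&0\end{pmatrix}\begin{pmatrix}1_2&v\\0&1\end{pmatrix}g\right)(1_2)\;e^{-2\pi\ii v_2}\,\dd v
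\]
converges. It continues holomorphically in $\mu$ and intertwines $\Pi_\mu$ with its Whittaker model; this is \cite[Theorem 15.4.1]{wal}, applied to a principal series containing $\Pi_\mu$. When the definition of $F_P$ is inserted, the argument of $\Phi_P$ becomes $(h,hv)g$, and the double integral converges absolutely for $\mathrm{Re}\,\mu\ge\frac32$. Only $\det h>0$ contributes. For $g=\diag(ty,t,1)$ we use the coordinates
\[
(h,hv)g=u\begin{pmatrix}p&x&x_1\\0&t/q&x_2\end{pmatrix},\qquad u\in\SO_2(\R),\quad p,q>0,\quad x,x_1,x_2\in\R.
\]
Then $\det h=p/(qty)$ and $v_2=qx_2$. The measures are $\dd h=\dd u\,\dd p\,\dd q\,\dd x/(pt)$, for a suitable normalization of $\dd h$, and $\dd v=\dd x_1\,\dd x_2/\det h$. The integrand is independent of $u$, and for $u=1_2$ we have
\[
W'(h^{-1})=\Bigl(\frac{ty}{pq}\Bigr)^{\lambda/2}\exp\Bigl(-\frac{2\pi\ii xy}{p}-\frac{2\pi ty}{pq}\Bigr).
\]
Thus $\mathcal W_P(g)$ is the integral over $p,q,x,x_1,x_2$ of
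\begin{multline*}
\Bigl(\frac{tp}{q}\Bigr)^\mu\Bigl(\frac{ty}{pq}\Bigr)^{w+2}P\Bigl(-p,\,-x+\frac{\ii t}{q},\,-x_1+\ii x_2\Bigr)\\
\times\exp\left(-\pi\Bigl(p^2+q^2+\Bigl(\frac yp+\frac tq\Bigr)^2+\Bigl(x+\frac{\ii y}{p}\Bigr)^2+x_1^2+(x_2+\ii q)^2\Bigr)\right).
\end{multline*}
The polynomial has degree at most $1$ in $x$ and is holomorphic in $-x_1+\ii x_2$. So the Gaussian integrals simply evaluate it at $(x,x_1,x_2)=(-\ii y/p,0,-\ii q)$, where it equals $P(-p,\ii(\frac yp+\frac tq),q)$. The remaining integral over $p$ and $q$ is entire in $\mu$, and we may put $\mu=0$. With $(p,q)=(r\cos\theta,r\sin\theta)$ and $R=y/\cos\theta+t/\sin\theta$, we find
\[
\mathcal W_P(g)=(ty)^{w+2}\int_0^{\pi/2}\frac{P(-\cos\theta,\ii,\sin\theta)}{(\cos\theta\sin\theta)^{w+2}}\int_0^\infty\Bigl(\frac R{r^2}\Bigr)^je^{-\pi(r^2+R^2/r^2)}\,\dd r\,\dd\theta.
\]
For $j=0$ the inner integral has the classical value $\frac12e^{-2\pi R}$, and the substitution $r\mapsto R/r$ gives the same value for $j=1$. Therefore $W_P=4\lvert\det\rvert^{-w}\mathcal W_P$ satisfies \eqref{eq:arc}.
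\end{proof}

\end{document}
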